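# Equivariant orientations, one orbit at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Zou showed that an $R$-orientation of an equivariant vector bundle is encoded by a single Thom class, even when the base is not $G$-connected. We prove this by writing the base as the colimit of its orbits. The proof uses no norms, Picard spectra or parametrized colimits. The same formula reduces their applications to squaring a unit, taking a determinant and computing the degree of a reflection. We also show that their Thom isomorphism condition must be read fibrewise, since the theorem is otherwise false.

## 1. Statements and previous work

### Definitions

Let $G$ be a finite group and $\xi$ a real $G$-vector bundle over a $G$-CW complex $B$. Let $R$ be an $E_\infty$-ring in genuine $G$-spectra. We do not assume that $R$ has norms, so every $\mathbb E_\infty^G$-ring qualifies. Limits, colimits and mapping spaces are homotopical. We omit $\Sigma^\infty$ and restriction to subgroups from the notation.

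For $H\le G$, write $\mathrm{Map}^H_R$ for mapping spaces of $R$-modules in $H$-spectra. Write $\mathrm{Eq}^H_R\subset \mathrm{Map}^H_R$ for the union of the components consisting of equivalences.

By Elmendorf's theorem [E], $G$-spaces are presheaves of spaces on the orbit category. The $G$-space $\mathrm{Pic}_R$ is the presheaf sending $G/H$ to the space of invertible $R$-modules in $H$-spectra. Its path spaces are the spaces $\mathrm{Eq}^H_R$. The bundle defines a $G$-map
$$F\colon B\to \mathrm{Pic}_R,\qquad b\in B^H\ \longmapsto\ L_b:=R\wedge S^{\xi_b}.$$

Let $I$ be an invertible $R$-module in $G$-spectra.

* An **orientation** with target $I$ is a $G$-homotopy from $F$ to the constant map at $I$. The bundle is **$R$-orientable** if it has an orientation with some target.
* The bundle is **$R$-homogeneous** of dimension $I$ if $L_b\simeq I$, as $R$-modules in $H$-spectra, for all $H$ and all $b\in B^H$.
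* A $G$-map $u\colon\mathrm{Th}\,\xi\to I$ has an $R$-linear extension $\bar u\colon R\wedge \mathrm{Th}\,\xi\to I$. It is a **Thom class** if the restriction $\bar u_b\colon L_b\to I$ is an $H$-equivalence for all $H$ and all $b\in B^H$.

The first two definitions are those of [BZ], and the third is the usual one. A point $b\in B^H$ also gives fibre inclusions $i_b\colon L_b\to R\wedge\mathrm{Th}\,\xi$ and $j_b\colon I\to B_+\wedge I$.

### Results

**Theorem 1.** *For every invertible $R$-module $I$, the following are equivalent.*

1. *$\xi$ has an orientation with target $I$.*
2. *There is a Thom class $u\colon \mathrm{Th}\,\xi\to I$.*
3. *There is a Thom isomorphism, that is, an equivalence of $R$-modules $\omega\colon R\wedge\mathrm{Th}\,\xi\to B_+\wedge I$ that restricts to an equivalence on each fibre. Explicitly, for each $b\in B^H$ we require $\omega i_b\simeq j_b\omega_b$ for some $\omega_b\in\mathrm{Eq}^H_R(L_b,I)$.*

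*Moreover, the space of orientations with target $I$ is equivalent to the space of Thom classes in $I$.*

Letting $I$ vary gives the main theorem of Bhattacharya and Zou [BZ, Theorem 1.4], without its hypotheses of homogeneity and norms.

**There is one correction.** Condition (3) as printed in [BZ] asks only for some equivalence and does not mention fibres. Conditions (1) and (2) imply that weaker condition, by Theorem 1. The converse is false, even for trivial $G$. Section 4 gives a counterexample, and also shows that the printed wording is correct for $R=H\underline{\mathbb Z}$.

For the applications, let $\underline{\mathbb Z}$ be the constant Mackey functor and $\underline A$ the Burnside Mackey functor. Let $\rho$ be the real regular representation. Let $\lambda$ be the universal real $G$-line bundle, over $B_G\Sigma_2$, and put $\gamma_\rho=\lambda\otimes\rho$.

**Theorem 2.** *Let $R$ be $H\underline{\mathbb Z}$ or $H\underline A$, and let $\xi$ be $R$-homogeneous.*

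* **(a)** *The bundle $\xi\oplus\xi$ is $R$-orientable.*
* **(b)** *If $R=H\underline A$, assume that all isotropy groups of $B$ have odd order. Then $\xi$ is $R$-orientable if and only if $\det\xi\cong B\times\chi$ for some one-dimensional real representation $\chi$ of $G$.*
* **(c)** *If all isotropy groups of $B$ have odd order, an $H\underline A$-homogeneous bundle is $H\underline A$-orientable if and only if it is $H\underline{\mathbb Z}$-orientable.*
* **(d)** *The bundle $\gamma_\rho$ is $H\underline{\mathbb Z}$-orientable if and only if $|G|$ is even. It is never $H\underline A$-orientable. For $G=C_2$, the tautological Atiyah Real line bundle is not $H\underline A$-orientable.*

Part (a) is [BZ, Theorems 1.19 and 1.20]. Part (c) contains their comparisons of orientability for groups of odd order and for free actions (Theorems 1.21 and 1.23). Part (d) contains their main application, Theorem 1.26, and also Theorem 1.24.

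### Previous proofs and what is new

For trivial $G$, the identification of nullhomotopies with Thom classes is classical. Our argument follows the form given to it by Ando, Blumberg, Gepner, Hopkins and Rezk [ABGHR]. The Thom diagonal argument is also classical; see [MR].

Orientations indexed on orbits over $B$ go back to Costenoble, May and Waner [CMW]. For bundles modelled on one representation, Costenoble and Waner [CW] identify Burnside Thom classes with compatible orientations of the fibres. Related orientation classes in parametrized cohomology appear in [BLMPT].

Bhattacharya and Zou build a $G$-symmetric monoidal $G$-$\infty$-category of modules using relative norms. They define the Thom spectrum as a parametrized colimit, and then regard (1)$\Leftrightarrow$(2) as a tautology of that formalism. Quinn and Zhu [QZ] prove a characterization of orientations and a Thom isomorphism using parametrized higher algebra. Their results include multiplicative refinements, which we do not address.

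The simplification in Theorem 1 is that this formalism can be dropped: the nonequivariant argument works once points are replaced by orbits. The resulting limit formula also replaces the obstruction theory used for the applications.

| Result | Used in [BZ] | Used here |
|---|---|---|
| Theorem 1 | Normed module categories, parametrized colimits | One ordinary homotopy limit |
| $\xi\oplus\xi$ is orientable | Picard $G$-spectrum, additivity of $w_1^R$, Matsuda's theorem | Units square to $1$ |
| $\gamma_\rho$ is $H\underline{\mathbb Z}$-orientable | Thom isomorphism in Real $K$-theory, a transfer formula | A determinant |
| $\gamma_\rho$ is not $H\underline A$-orientable | The transfer formula, Tambara norms | A reflection has degree $-1$ |

The criterion (b), the odd-isotropy form of (c), and Section 4 are not in [BZ]. No result of [BZ] or [QZ] is used below.

## 2. Proof of Theorem 1

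We use two general facts about presheaves of spaces. Every presheaf is the colimit of the representables mapping to it, and pullback preserves colimits [L, §§5.1.5, 6.1.3].

Let $\mathcal P$ be the $\infty$-category of orbits over $B$. An object is a $G$-map $x\colon G/H\to B$, or equivalently a point $b=x(eH)\in B^H$. A morphism $x\to y$ is a map of orbits $\alpha$ together with a homotopy $x\simeq y\alpha$.

For a $G$-map $X\to B$, let $T(X)$ be the Thom space of the pullback of $\xi$. It is the cofibre of $(X\times_B S(\xi))_+\to X_+$, where $S(\xi)$ is the sphere bundle. Hence $T$ preserves colimits, and
$$
B\simeq\operatorname*{colim}_{x\in\mathcal P}G/H,\qquad
\mathrm{Th}\,\xi\simeq\operatorname*{colim}_{x\in\mathcal P}T(x),\qquad
T(x)=G_+\wedge_H S^{\xi_b}.
\tag{A}
$$

**(1)$\Leftrightarrow$(2).** By (A), $\mathrm{Map}^G(B,\mathrm{Pic}_R)\simeq\lim_x\mathrm{Pic}_R(G/H)$. Path spaces commute with limits, so
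$$
\{\text{orientations with target }I\}\ \simeq\ \lim_{x\in\mathcal P^{\mathrm{op}}}\mathrm{Eq}^H_R(L_b,I).
\tag{B}
$$

The induction and free-module adjunctions give
$$\mathrm{Map}^G(T(x),I)\simeq\mathrm{Map}^H(S^{\xi_b},I)\simeq\mathrm{Map}^H_R(L_b,I).$$
This equivalence views a map $T(x)\to I$ as a fibrewise map over $G/H$, smashes it with $R$, and composes with the action map. It is natural in $x$, because $R\wedge-$ commutes with pullback along maps of orbits, and every action map is pulled back from the single $G$-map $R\wedge I\to I$. So (A) also gives
$$
\mathrm{Map}^G(\mathrm{Th}\,\xi,I)\ \simeq\ \lim_{x\in\mathcal P^{\mathrm{op}}}\mathrm{Map}^H_R(L_b,I),\qquad u\mapsto(\bar u_b).
\tag{C}
$$

Each $\mathrm{Eq}^H_R$ is a union of components of $\mathrm{Map}^H_R$. Therefore (B) is the union of those components of (C) on which every $\bar u_b$ is an equivalence. This is the space of Thom classes.

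**(2)$\Rightarrow$(3).** For $X\to B$, the Thom diagonal $T(X)\to X_+\wedge\mathrm{Th}\,\xi$ sends a vector to its base point in $X$ and its image in $\xi$. It gives a map of $R$-modules, natural in $X$:
$$
\theta_X\colon R\wedge T(X)\longrightarrow X_+\wedge R\wedge\mathrm{Th}\,\xi\xrightarrow{\ 1\wedge\bar u\ }X_+\wedge I .
$$
When $X$ is an orbit, the identification $G/H_+\wedge I\simeq G_+\wedge_H I$ turns $\theta_X$ into $G_+\wedge_H\bar u_b$, which is an equivalence. By (A), $\theta_B$ is a colimit of equivalences, so it is an equivalence. By construction, $\theta_B\, i_b\simeq j_b\,\bar u_b$.

**(3)$\Rightarrow$(2).** Let $p\colon B_+\wedge I\to I$ collapse $B$ to a point, and define $u$ by $\bar u=p\,\omega$. Then
$$\bar u_b=p\,\omega\, i_b\simeq p\,j_b\,\omega_b=\omega_b$$
is an equivalence. $\qquad\blacksquare$

## 3. Proof of Theorem 2

Let $R$ be $H\underline{\mathbb Z}$ or $H\underline A$, and put $U(H)=(\pi_0^HR)^\times$. Thus $U(H)$ is $\{\pm1\}$ or the unit group of the Burnside ring $A(H)$. We use three standard facts about $A(H)$, all found in [tD].

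* Counting fixed points embeds $A(H)$ in a product of copies of $\mathbb Z$. Hence every unit squares to $1$.
* The unit map $\mathbb S\to H\underline A$ induces Segal's isomorphism $\pi_0^H\mathbb S\cong A(H)$.
* If $|H|$ is odd, then $A(H)^\times=\{\pm1\}$ [tD, Proposition 1.5.1].

The third fact rests on the Feit–Thompson theorem. It is needed only for the Burnside case of (b) and its consequences, and [BZ] use it for the same purpose.

We may assume $B\ne\emptyset$. Suppose that $\xi$ is $R$-homogeneous of dimension $I$, and put
$$\mathrm{Or}(x)=\pi_0\,\mathrm{Eq}^H_R(L_b,I).$$
Since $L_b\simeq I$ is invertible, $\mathrm{Map}^H_R(L_b,I)\simeq\mathrm{Map}^H_R(R,R)$, which is equivalent to the discrete set $\pi_0^HR$. So $\mathrm{Or}(x)$ is a $U(H)$-torsor, and (B) is an ordinary limit of sets. We obtain:

> $(*)$ An orientation with target $I$ exists if and only if there are elements $t_x\in\mathrm{Or}(x)$ with $\varphi^*t_y=t_x$ for every morphism $\varphi\colon x\to y$ of $\mathcal P$.

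Call such a family *compatible*.

### Part (a): square a generator

For each $x$, choose any $t\in\mathrm{Or}(x)$ and form
$$t\wedge_R t\colon\ R\wedge S^{\xi_b\oplus\xi_b}=L_b\wedge_RL_b\longrightarrow I\wedge_RI.$$
Replacing $t$ by $at$, with $a\in U(H)$, multiplies this equivalence by $a^2=1$. So it is independent of $t$. Since $\varphi^*(t\wedge_Rt)=\varphi^*t\wedge_R\varphi^*t$, these equivalences form a compatible family for $\xi\oplus\xi$. Apply $(*)$.

### Part (b): restrict to free orbits

The underlying spectrum of $I$ is $\Sigma^nH\mathbb Z$, where $n$ is the rank of $\xi$. Let $\chi_I$ be the sign character by which $G$ acts on its homotopy group $\pi_n^eI\cong\mathbb Z$.

For a free orbit $x$, an element of $\mathrm{Or}(x)$ is an isomorphism $\widetilde H_n(S^{\xi_b})\to\pi_n^eI$. After fixing a generator of $\pi_n^eI$, this is an ordinary orientation of $\xi_b$. Morphisms between free orbits are generated by paths in $B$ and translations by $G$. So a compatible family on the free orbits is an ordinary orientation of $\xi$ that each $g\in G$ multiplies by $\chi_I(g)$. Such a family exists exactly when
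$$\det\xi\cong B\times\chi_I.$$
An orientation with target $I$ makes $\xi$ $R$-homogeneous of dimension $I$, so this proves necessity.

Conversely, suppose that $\det\xi\cong B\times\chi$. We first arrange that $\chi_I=\chi$. If $b\in B^H$, then $L_b\simeq I$ gives $\chi_I|_H\cong\det\xi_b\cong\chi|_H$. Thus $I\wedge S^{\chi-\chi_I}$ is equivalent to $I$ over every such $H$, and its character is $\chi$. Replace $I$ by this module. We now have a compatible family $(t_z)$ on the free orbits.

By hypothesis, $U(H)=\{\pm1\}=U(e)$ whenever $B^H\neq\emptyset$. Given $x\colon G/H\to B$, let $q\colon z\to x$ be the morphism defined by the projection $G/e\to G/H$. Then $q^*\colon\mathrm{Or}(x)\to\mathrm{Or}(z)$ is a map of $\{\pm1\}$-torsors, hence a bijection. Define $t_x$ by $q^*t_x=t_z$.

Every morphism from a free orbit to $x$ factors through $q$. Hence $t_x$ restricts to the given family along every such morphism. For any $\varphi\colon x\to y$ we therefore have
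$$q^*\varphi^*t_y=t_z=q^*t_x,$$
and so $\varphi^*t_y=t_x$. Apply $(*)$.

### Part (c)

Base change along $H\underline A\to H\underline{\mathbb Z}$ shows that an $H\underline A$-homogeneous bundle is $H\underline{\mathbb Z}$-homogeneous. The criterion in (b) is the same for both rings.

### Part (d): a determinant and a reflection

The character of $\rho$ vanishes off the identity. Hence $\lambda_b\otimes\rho\cong\rho$ as $H$-representations for every $H$-fixed point $b$. So $\gamma_\rho$ is $R$-homogeneous of dimension $R\wedge S^\rho$. Its determinant is
$$\det\gamma_\rho\cong\lambda^{\otimes|G|}\otimes\det\rho .$$
An invariant metric trivializes $\lambda^{\otimes2}$. If $|G|$ is even, the determinant is therefore the product bundle with fibre $\det\rho$. If $|G|$ is odd, its underlying line bundle is the nontrivial bundle $\lambda$. Part (b) gives the statement about $H\underline{\mathbb Z}$.

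Now let $\mu$ be the Möbius line bundle over $S^1$, with trivial $G$-action. By universality of $\lambda$, the bundle $\mu\otimes\rho$ is a pullback of $\gamma_\rho$. For $G=C_2$ it is also the restriction $\mu\otimes\mathbb C$ of the tautological Real line bundle to $\mathbb{RP}^1\subset\mathbb{CP}^\infty$. Orientations pull back, so it suffices to show that $\mu\otimes\rho$ is not $H\underline A$-orientable.

Transport around the circle acts on the fibre $\rho$ by $-1$. By $(*)$, an orientation with any target $I$ would give an equivalence $t\colon H\underline A\wedge S^\rho\to I$ with $t\circ(1\wedge(-1))\simeq t$. Cancelling $t$, we find that $-1\colon S^\rho\to S^\rho$ represents $1$ in $\pi_0^GH\underline A=\pi_0^G\mathbb S$. But on the fixed circle $(S^\rho)^G$ this map is a reflection, of degree $-1$. The degree on fixed points is a stable invariant, so this is a contradiction. $\qquad\blacksquare$

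## 4. The fibre condition in (3)

**Proposition 3.** *An $R$-homogeneous bundle can admit an equivalence of $R$-modules $R\wedge\mathrm{Th}\,\xi\simeq B_+\wedge I$ without being $R$-orientable. This can happen with $G$ trivial and $I$ the dimension of $\xi$.*

*Proof.* Take $R=KU[1/2]$ and the tautological line bundle $\xi$ over $B=\mathbb{RP}^2$. It is $R$-homogeneous of dimension $\Sigma R$, and $\mathrm{Th}\,\xi=\mathbb{RP}^3$. The collapse maps $\mathbb{RP}^3\to S^3$ and $\mathbb{RP}^2_+\to S^0$ are stable equivalences after inverting $2$. With Bott periodicity, they give
$$R\wedge\mathrm{Th}\,\xi\simeq\Sigma^3R\simeq\Sigma R\simeq B_+\wedge\Sigma R .$$

The fibre inclusion $S^1\to\mathbb{RP}^3$ has order $2$, and $2$ acts invertibly on every $R$-module $J$. So every map $\mathrm{Th}\,\xi\to J$ is null on the fibre. There is therefore no Thom class, and by Theorem 1 no orientation. $\qquad\blacksquare$

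**Proposition 4.** *Under the hypotheses of Theorem 2(b), any equivalence of $G$-spectra $R\wedge\mathrm{Th}\,\xi\simeq B_+\wedge I$, with $I$ an invertible $R$-module, implies that $\xi$ is $R$-orientable. In particular, [BZ, Theorem 1.4] holds exactly as printed for $R=H\underline{\mathbb Z}$.*

*Proof.* Assume $B\neq\emptyset$. The underlying module of $I$ is an invertible $H\mathbb Z$-module, hence a shift of $H\mathbb Z$. Let $\chi$ be its nonzero homotopy group, viewed as a $G$-module of rank one. Let $o$ be the integral orientation system of $\xi$.

Compare the lowest nonzero underlying homotopy groups of the two sides, and tensor with $\chi$. This gives an isomorphism of $G$-modules
$$H_0(B;o\otimes\chi)\cong\mathbb Z[\pi_0B].$$
The $G$-coinvariants of the right side are free abelian. Those of the left side have one summand for each $G$-orbit of components of $B$. That summand is $\mathbb Z$ if $o\otimes\chi$ has a $G$-invariant trivialization over those components, and is $\mathbb Z/2$ otherwise.

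Hence $o\otimes\chi$ is equivariantly trivial, which means that $\det\xi\cong B\times(\chi\otimes\mathbb R)$. Apply Theorem 2(b). $\qquad\blacksquare$
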